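\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{sectsty}
\sectionfont{\centering}
\usepackage[linktocpage,colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gh}{\overline{\mathcal{M}}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fB}{\mathfrak{B}}
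\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bu}{\mathbf{u}}

\title{\textbf{RESIDUES AND THE INTRINSIC MIRROR RING OF A SMOOTH LOG CALABI-YAU PAIR}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Yu Wang's formula for the structure constants of the Gross-Siebert mirror ring of a smooth log Calabi-Yau pair $(W,D)$. Applying the residue theorem to the logarithmic volume form, we show that every punctured map through the generic point of $D$ is a two-pointed logarithmic map with one contracted sphere attached. The formula follows by collapsing that sphere. The proof holds in every dimension and needs no positivity of $D$. It uses no decomposition, splitting or gluing theorem, and no comparison with orbifold invariants.
\end{abstract}

\tableofcontents

\section{Introduction}

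The construction of Gross and Siebert in \cite{GS} produces a ring $R(W,D)$ from a smooth projective variety $W$ and a smooth connected anticanonical divisor $D$. The ring has a basis $\vartheta_p$, $p\in\mathbb{N}$, with product
\[
\vartheta_p\cdot\vartheta_q=\sum_{\beta}\sum_{r\in\mathbb{N}}N^{\beta}_{pqr}\,T^\beta\,\vartheta_r .
\]
The coefficient $N^\beta_{pqr}$ is a punctured Gromov-Witten invariant in the sense of \cite{ACGS}. It counts rational curves of class $\beta$ with contact orders $p,q,-r$ along $D$, with a logarithmic point constraint at the third marking.

Write $N_{a,b}$ for the ordinary logarithmic invariant counting rational curves of class $\beta$ with contact orders $a,b$, whose second marking is sent to a fixed point of $D$. It agrees with the corresponding relative invariant by \cite{AMW}. As in \cite{Wa}, we take $\beta\neq0$ and put $N_{a,b}=0$ unless $a,b>0$. Our purpose is to reprove the main theorem of \cite{Wa} (see Corollary \ref{cor:main}).

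\begin{theorem}[{\cite[Theorem 1.1]{Wa}}]\label{thm:intro}
For all $p,q,r\in\mathbb{N}$ with $r>0$,
\[
N^{\beta}_{pqr}=(q-r)N_{p,q-r}+(p-r)N_{q,p-r}.
\]
\end{theorem}

We place the constraint at the geometric generic point of $D$. The residue theorem then gives a balancing condition in which each contact order is weighted by the volume form of $D$. This forces the puncture to lie on a contracted sphere whose only other special points are one marking and one node. There are no other curves, so no virtual class has to be shown to vanish.

Suppose the marking on the sphere is the one of order $q$. Where the node is not infinitesimally smoothed, collapsing the sphere is an isomorphism onto the two-pointed moduli space, and it preserves obstruction theories. It remains to find a multiplicity. This is the degree of the plane curve $t^{q-r}=s^r$ over the $s$-line, namely $q-r$.

\begin{remark}
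Wang's proof decomposes the virtual class over tropical types. It discards all but two kinds of type by splitting and a virtual vanishing theorem, and evaluates the others with the gluing theorem of \cite{ACGS}. We keep his observation that the punctured component is contracted because $D$ is not uniruled. The two contributing shapes, and the tropical relation behind the equation $t^{q-r}=s^r$, are also in \cite{Wa}. We use none of the results of that paper, and we do not discuss its separate comparison of $N_{e-1,1}$ with closed invariants.
\end{remark}

\begin{remark}
You \cite{You} independently obtained the same formula for the negative contact invariants of Fan, Wu and You \cite{FWY}, starting from their graph sum of rubber integrals. To reach punctured invariants from there, one needs the punctured-orbifold comparison of Battistella, Nabijou and Ranganathan \cite{BNR}; see also \cite{Jo1}. For surfaces with $D$ very ample, Gr\"afnitz \cite{Gra} proved the corresponding rule for theta functions defined by broken lines. Johnston \cite{Jo2} has extended broken line expansions to general log Calabi-Yau pairs, using log modifications and orbifold invariants.

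Pulling a holomorphic form back to a parameter space of rational curves is an idea of Mumford \cite{Mu}. General point arguments that restrict how a rational curve meets the boundary are also well known; see \cite{KM} and \cite{KY}.
\end{remark}

\textbf{Notations:} The ground field $\Bbbk$ is algebraically closed of characteristic $0$. We put $n=\dim W$ and $\Theta=T_W(-\log D)$. A log structure is written $\alpha:\cM\to\cO$, its ghost sheaf is $\gh$, and fs means fine and saturated. All curves have genus $0$. Special points are markings and nodes.

\section{Preliminaries and review}

This section recalls the definitions of the two invariants and the foundational facts that we use.

\subsection{Punctured maps to the Artin fan}

Let $\cA=[\mathbb{A}^1/\Gm]$. A map from a scheme to its underlying stack is a line bundle with a section. The divisor $D$ gives a strict smooth morphism $W\to\cA$ with relative tangent bundle $\Theta$.

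We use two lists $\bu$ of contact orders: $(a,b)$ with $a,b>0$, at markings $x_1,y$, and $(p,q,-r)$, at markings $x_1,x_2,y$. Let $\sM(\bu)$ be the proper Deligne-Mumford stack of basic stable punctured maps to $W$ of class $\beta$ with these contact orders. Let $\fM(\bu)$ be the stack of basic pre-stable punctured maps to $\cA$. For this target, the general theory of \cite[Chapter 2 and \S3.5]{ACGS} takes the following form; compare \cite{BNR}.

\begin{enumerate}
\item[(A1)] A morphism from an fs log scheme $S$ to $\fM(\bu)$ is a log curve $C/S$ with a section $\varphi$ of $\gh_C^{\mathrm{gp}}$, which has slopes $\bu$ at the markings and lies in $\gh_C$ away from the puncture. In the punctured case there is one more condition. Along $y$ we have $\varphi=(\delta,-r)\in\gh_S\oplus\mathbb{Z}$, and $\alpha$ must send every local lift of $\delta$ to $0$.

\item[(A2)] Let $(L,\sigma)$ be the line bundle and section defined by $\varphi$. On a geometric fiber, $\varphi$ is a piecewise linear function on the dual graph. Write $u_{Z,x}$ for its slope leaving a component $Z$ through a special point $x$, so that the two slopes at a node are opposite. Then $\deg L|_Z=\sum_x u_{Z,x}$. We have $\sigma|_Z\neq0$ if and only if $\varphi(Z)=0$, and in that case $\sigma|_Z$ has divisor $\sum_x u_{Z,x}\,x$.

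\item[(A3)] Let $V\to\fM(\bu)$ be strict and smooth, and let $Q\to\cM_V$ be a chart with $Q=\gh_{V,v}$. Near $v$, the induced morphism
\[
V\longrightarrow\big[\Spec(\Bbbk[Q]/I)\big/\Spec\Bbbk[Q^{\mathrm{gp}}]\big]
\]
is smooth. Here $I$ is generated by the monomial of $\delta$ in the punctured case, and $I=0$ otherwise.
\end{enumerate}

\subsection{Point constraints and the invariants}\label{subsec:inv}

Fix $z\in D$. Evaluating the underlying maps at $y$, put
\[
\sM_z(\bu)=\sM(\bu)\times_Dz,\qquad \fM_z(\bu)=\fM(\bu)\times_{B\Gm}z,
\]
with the pulled back log structures. The second stack is the $\Gm$-torsor over $\fM(\bu)$ of isomorphisms $y^*L\cong\cO_W(D)|_z$, so (A3) holds for it too.

The morphism $\epsilon:\sM_z(\bu)\to\fM_z(\bu)$ is strict. Its fibers parametrize the stable lifts $f:C\to W$ of $(L,\sigma)$ of class $\beta$ that extend the given lift $z$ along $y$. These are lifts of ordinary morphisms, because $W\to\cA$ is strict. Write $\pi:C\to S$ for the projection. Given a square-zero extension of $S$ over $\fM_z(\bu)$ with ideal $J$, the local extensions of $f$ form a torsor under $f^*\Theta(-y)\otimes\pi^*J$. These torsors define the perfect obstruction theory $\big(R\pi_*f^*\Theta(-y)\big)^\vee$ of $\epsilon$; see \cite[\S4.2]{ACGS}, and \cite{Wi} for this language.

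The resulting virtual pullback $\epsilon^!$ commutes with restriction to open substacks and with finite representable pushforward \cite[Theorem 4.1]{Ma}. As usual, cycles are taken on a finite type open substack containing the image of $\epsilon$. The stack $\fM_z(a,b)$ has pure dimension $0$, and
\begin{equation}\label{eq:Nab}
N_{a,b}=\deg\epsilon^![\fM_z(a,b)].
\end{equation}

For $\bu=(p,q,-r)$, the constraint of \cite[Propositions 3.3 and 3.8, Definition 3.9]{GS} is the fs fiber product
\[
\widetilde{\fM}=\big(\fM(\bu)\times_{B\Gm}D\big)\times^{\mathrm{fs}}_{\mathscr{P}(W,r)}B\Gm^\dagger .
\]
The log stacks $\mathscr{P}(W,r)$ and $B\Gm^\dagger$ have underlying stacks $D\times B\Gm$ and $B\Gm$, and both have ghost sheaf $\mathbb{N}$. The first map to $\mathscr{P}(W,r)$ records the point of $D$ and the cotangent line at $y$, and is $1\mapsto\delta$ on ghost sheaves. The second is the inclusion of $z\times B\Gm$, and is $1\mapsto r$ on ghost sheaves.

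The fiber product of the underlying stacks is thus $\fM_z(\bu)$. Integralization and saturation are finite \cite[III, Proposition 2.1.5]{Og}, so the projection $\rho:\widetilde\fM\to\fM_z(\bu)$ is finite and representable. By definition, $N^\beta_{pqr}$ is the degree of the virtual pullback of $[\widetilde\fM]$ along the base change of $\epsilon$. Hence
\begin{equation}\label{eq:Npqr}
N^\beta_{pqr}=\deg\epsilon^!\rho_*[\widetilde\fM].
\end{equation}

\begin{remark}\label{rem:z}
Both degrees are unchanged by extension of the ground field, and neither depends on $z$. Indeed, let $z$ vary in an open subset of $D$ on which $\cO_W(D)$ is trivial. Then $\fM_z(\bu)$ and $\widetilde\fM$ form constant families and $\sM_z(\bu)$ forms a proper family, so conservation of number applies.
\end{remark}

\section{The main theorem}

Let $K$ be an algebraic closure of the function field $\Bbbk(D)$. By Remark \ref{rem:z}, we may extend all moduli stacks to $K$ and take for $z$ the tautological point $\Spec K\to D$. We do so from now on.

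\subsection{Balancing punctured maps by residues}

Choose a generator $\eta$ of the trivial bundle $\Omega^n_W(\log D)$. Its residue $\eta_D$ is a nowhere vanishing $(n-1)$-form on $D$. The $K$-vector space $\Omega^1_{K/\Bbbk}$ has dimension $n-1$, so $\Lambda=\Omega^{n-1}_{K/\Bbbk}$ is a line. For a $\Bbbk$-morphism $w:\Spec K\to W$, define
\[
\omega(w)=
\begin{cases}
w^*\eta_D\in\Lambda& \text{if } w\in D(K),\\
0&\text{otherwise.}
\end{cases}
\]
Since $K$ is separable algebraic over $\Bbbk(D)$, we have $\omega(z)\neq0$.

\begin{lemma}\label{lem:res}
Let $f:\PP^1_K\to W$ be a $\Bbbk$-morphism.
\begin{enumerate}
\item If $f$ maps into $D$ and $\omega(f(x))\neq0$ for some $x\in\PP^1(K)$, then $f$ is constant, that is, it factors through $\Spec K$.
\item If $f$ does not map into $D$, then $\sum_{x\in\PP^1(K)}\operatorname{ord}_x(f^*D)\,\omega(f(x))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
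Since $\PP^1_K=\PP^1_\Bbbk\times\Spec K$, we have
\[
\Omega^1_{\PP^1_K/\Bbbk}=\Omega^1_{\PP^1_K/K}\oplus(\cO\otimes_K\Omega^1_{K/\Bbbk})\cong\cO(-2)\oplus\cO^{n-1}.
\]

(1) By this splitting, every global $(n-1)$-form on $\PP^1_K$ comes from $\Lambda$. So $f^*\eta_D$ is the non-zero constant $\omega(f(x))$. This constant is the determinant of the second component $f^*\Omega^1_D\to\cO^{n-1}$ of $df$, and therefore $f^*\Omega^1_D$ is trivial. The first component $f^*\Omega^1_D\to\cO(-2)$ must then vanish. It is the differential of $f$ over $K$, so $f$ is constant.

(2) The form $f^*\eta$ is a rational section of $\Omega^n_{\PP^1_K/\Bbbk}=\Omega^1_{\PP^1_K/K}\otimes_K\Lambda$, regular away from $f^{-1}(D)$. Near $f(x)\in D$, write $\eta=\frac{dh}{h}\wedge\eta'$, where $h$ is an equation of $D$ and $\eta'$ is regular with $\eta'|_D=\eta_D$. If $\xi$ is a parameter at $x$, then $f^*\eta$ differs from $\operatorname{ord}_x(f^*D)\frac{d\xi}{\xi}\wedge f^*\eta'$ by a regular form. Its residue at $x$ is therefore $\operatorname{ord}_x(f^*D)\,\omega(f(x))$. The residues sum to zero.
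\end{proof}

\begin{corollary}\label{cor:bal}
Let $f:C\to W$ be a $K$-point of $\sM(\bu)$. For every irreducible component $Z$ of $C$,
\begin{equation}\label{eq:bal}
\sum_{x\in Z\ \mathrm{special}}u_{Z,x}\,\omega(f(x))=0.
\end{equation}
\end{corollary}

\begin{proof}
If $Z$ does not map into $D$, use (A2) and Lemma \ref{lem:res}(2). If $Z$ maps into $D$ and is not contracted, every term vanishes by Lemma \ref{lem:res}(1). If $Z$ is contracted, then $\omega(f(x))$ does not depend on $x$, and $\sum_xu_{Z,x}=\deg L|_Z=0$.
\end{proof}

We now name the shapes that this condition allows.

\begin{definition}
Let $\fN(a,b)\subset\fM_z(a,b)$ be the locus where $\varphi$ vanishes on the component containing $y$. Let $\fU_2\subset\fM_z(p,q,-r)$ be the locus where
\begin{itemize}
\item the component $C_0$ containing $y$ has exactly three special points, namely $y$, $x_2$ and a node;
\item $\varphi$ vanishes on the other component through this node, and has slope $q-r$ from that component towards $C_0$.
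\end{itemize}
Define $\fU_1$ in the same way, with $x_1,p$ in place of $x_2,q$.
\end{definition}

\begin{lemma}\label{lem:open}
These three loci are open, and $\fU_1\cap\fU_2=\emptyset$.
\end{lemma}

\begin{proof}
Disjointness is clear. The zero locus of a section of a ghost sheaf is open, which settles $\fN(a,b)$. Take a smooth neighborhood of a point of $\fU_2$, and let $\ell$ be the length of the node on $C_0$. Near this node the curve is $\xi\zeta=t$, where $t$ is the image under $\alpha$ of a lift of $\ell$, and $\varphi$ is the class of $\xi^{q-r}$. The equality $\delta=(q-r)\ell$ holds at the given point, hence nearby. So $t^{q-r}=0$ by (A1). The node therefore persists in all nearby fibers, and both conditions persist with it.
\end{proof}

\begin{proposition}\label{prop:shape}
\leavevmode
\begin{enumerate}
\item The image of $\sM_z(a,b)$ lies in $\fN(a,b)$.
\item The image of $\sM_z(p,q,-r)$ lies in $\fU_1\sqcup\fU_2$. It meets $\fU_2$ only if $p>0$ and $q>r$, and it meets $\fU_1$ only if $q>0$ and $p>r$.
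\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:open} it suffices to consider a $K$-point $f:C\to W$. Suppose that the component containing $y$ maps into $D$. In case (2) this is automatic, since $\delta\neq0$. By Lemma \ref{lem:res}(1), the component is contracted to $z$. Let $E$ be the largest connected contracted subcurve containing it. Call the connected components of $\overline{C\setminus E}$ \emph{branches}. Each branch $B$ meets $E$ in one node, since $C$ has genus $0$. By stability,
\begin{equation}\label{eq:stab}
\#\{\text{markings on }E\}+\#\{\text{branches}\}\geq3,
\end{equation}
with equality only if $E$ is irreducible.

The component of $B$ meeting $E$ passes through $z$ and is not contracted. By Lemma \ref{lem:res}(1) it does not map into $D$. So $\varphi$ vanishes on it, and its slope $m_B$ towards $E$ is positive. Sum \eqref{eq:bal} over the components of $B$. The terms at the nodes of $B$ cancel in pairs, leaving
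\[
m_B\,\omega(z)+\sum_{x_i\in B}u_i\,\omega(f(x_i))=0,
\]
where $u_i\geq0$ is the contact order at $x_i$. Since $\omega(z)\neq0$, \emph{every branch contains a marking of positive contact order}. The left side of \eqref{eq:stab} is thus at most the number of markings of $C$.

In case (1) this is a contradiction, which proves the claim. In case (2) it shows that $E$ is irreducible with three special points. There is at least one branch because $\beta\neq0$. Also, $\deg L|_E=0$ gives
\[
\sum_{x_i\in E}u_i=r+\sum_Bm_B>0,
\]
so $E$ contains $x_1$ or $x_2$, say $x_2$. Then there is exactly one branch $B$. It contains $x_1$, so $p>0$, and $m_B=q-r>0$. Hence $f$ lies over $\fU_2$.
\end{proof}

\subsection{Contracting the punctured component}

Assume that $p>0$ and $m:=q-r>0$, and put $\fN=\fN(p,m)$. On $\fU_2$ the length $\ell$ of the node on $C_0$ is a global section of the ghost sheaf, and $\delta=m\ell$. Let $\fB\subset\fU_2$ be the strict closed substack on which $\alpha$ kills the lifts of $\ell$. In the notation of Lemma \ref{lem:open}, its local equation is $t=0$.

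Over $\fB$ the node is a nodal section. So the underlying curve of any $S$-point of $\fB$ is
\[
C=C'\cup C_0,\qquad C_0=\PP^1\times S,
\]
where $(C',x_1,y')$ is a two-pointed curve, $y'$ is attached to $0\in\PP^1$, and $x_2=1$, $y=\infty$. Let $c:C\to C'$ be the map collapsing $C_0$ to $y'$.

\begin{proposition}\label{prop:contract}
Passing from $C$ to $C'$ gives compatible isomorphisms of underlying stacks
\[
\fB\cong\fN,\qquad \epsilon^{-1}(\fB)\cong\sM_z(p,m),
\]
with $\gh_{\fB}=\gh_{\fN}\oplus\mathbb{N}\ell$. They identify the relative obstruction theories. In particular, $\deg\epsilon^![\fB]=N_{p,m}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: maps to $\cA$.} We compare the functors (A1) on an fs log scheme $S$. The basic log structure of a nodal curve has one summand for each node \cite{Ka}. Hence a log curve structure on $C$ is a log curve structure on $C'$ together with a morphism $\mathcal{L}\to\cM_S$, where $\mathcal{L}$ is the rank one log structure of the new node.

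A function $\varphi$ allowed in $\fB$ restricts to a function $\varphi'$ on $C'$ with value $0$ and slope $m$ at $y'$. Conversely, such a $\varphi'$ has a unique allowed extension, with value $m\ell$ on $C_0$ and slopes $q,-r$ at $x_2,y$. The condition on $\delta=m\ell$ in (A1) holds because $t=0$.

We have $(L,\sigma)|_{C'}=(L',\sigma')$, since near $y'$ both pairs are defined by the divisor $my'$. On $C_0$, the section $\sigma$ is zero because $t=0$, and $L$ has degree $q-r-m=0$. So $L|_{C_0}$ is pulled back from $S$, and there is a canonical isomorphism
\begin{equation}\label{eq:pull}
(L,\sigma)=c^*(L',\sigma').
\end{equation}
In particular $y^*L=y'^*L'$, so the point constraints correspond. Thus $\fB$ is the stack $\fN$ with the log structure $\cM_\fN\oplus_{\cO^\times}\mathcal{L}$.

\medskip

\textbf{Step 2: lifts to $W$.} A lift $f$ of $(L,\sigma)$ sends $C_0$ into $D$ and $y$ to $z$. By Lemma \ref{lem:res}(1) it has degree $0$ on the fibers of $C_0\to S$, so $f|_{C_0}$ factors through $S$. Hence $f=f'\circ c$ with $f'=f|_{C'}$. By \eqref{eq:pull} and $c_*\cO_C=\cO_{C'}$, this is a bijection between the constrained lifts of $(L,\sigma)$ and those of $(L',\sigma')$. It preserves the class. It also preserves stability, since the node is replaced by the marking $y'$. By Proposition \ref{prop:shape}(1), all of $\sM_z(p,m)$ lies over $\fN$, and we obtain the second isomorphism.

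\medskip

\textbf{Step 3: obstruction theories.} Applying $Rc_*$ to $\cO_C\to\cO_y$ gives $\cO_{C'}\to\cO_{y'}$. Therefore $Rc_*\cO_C(-y)=\cO_{C'}(-y')$. By the projection formula, pullback along $c$ is an isomorphism
\[
R\pi'_*f'^*\Theta(-y')\xrightarrow{\ \sim\ }R\pi_*f^*\Theta(-y).
\]
The map $c$ and the identity \eqref{eq:pull} extend to any square-zero extension of $S$ over $\fB$. Composition with $c$ takes local extensions of $f'$ to local extensions of $f$, equivariantly for the pullback of sections. So the isomorphism carries the torsor of \S\ref{subsec:inv} for $f'$ to that for $f$, and the obstruction theories agree. The last assertion now follows from \eqref{eq:Nab}.
\end{proof}

\subsection{The main formula}

\begin{theorem}\label{thm:mult}
If $p>0$ and $m=q-r>0$, then $\rho_*[\widetilde\fM]$ restricts to the cycle $m[\fB]$ on $\fU_2$.
\end{theorem}

\begin{proof}
An equality of cycles may be checked on small smooth neighborhoods $V\to\fU_2$. Choose $V$ so that the cotangent line at $y$ is trivial. By \S\ref{subsec:inv}, the preimage $\widetilde V$ of $V$ under $\rho$ is then the fs base change of the $r$-th power map of the standard log point, along the morphism from $V$ given by a lift $\tilde\delta\in\cM_V$ of $\delta$.

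By Proposition \ref{prop:contract}, $V$ has a chart $Q'\oplus\mathbb{N}\ell\to\cM_V$ as in (A3), with $Q'$ fs. After extracting an $m$-th root of a unit, which is an \'etale operation, we may assume that the chart sends $m\ell$ to $\tilde\delta$. Let $t\in\cO_V$ be the function given by $\ell$. By (A3), $V$ is flat over $[\Spec(K[t]/(t^m))/\Gm]$. So multiplication by $t^i$ identifies $\cO_V/(t)$ with $(t^i)/(t^{i+1})$ for $i<m$. In other words, $\cO_V$ is flat over $K[t]/(t^m)$.

Before saturation, the fiber product has the chart $Q'\oplus P$, where
\[
P=\langle\ell,d\mid m\ell=rd\rangle,\qquad K[P]=K[t,s]/(t^m-s^r),
\]
and $s$ maps to $0$ in $\cO_V$. Since $Q'$ is already fs, we get
\[
\rho_*\cO_{\widetilde V}=\cO_V\otimes_{K[t]/(t^m)}R,\qquad R=K[P^{\mathrm{sat}}]/(s).
\]
The ring $K[P]$ is free of rank $m$ over $K[s]$. The finite $K[s]$-module $K[P^{\mathrm{sat}}]$ lies between $K[P]$ and $K[P^{\mathrm{gp}}]=K[P][s^{-1}]$, so it is also free of rank $m$. Thus $\dim_KR=m$, and the $K[t]/(t^m)$-module $R$ has a composition series with $m$ quotients $K[t]/(t)$. By flatness, $\rho_*\cO_{\widetilde V}$ has a filtration with $m$ quotients $\cO_V/(t)$. Its cycle is therefore $m$ times the pullback of $[\fB]$ to $V$.
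\end{proof}

\begin{corollary}\label{cor:main}
For $\beta\neq0$ and $p,q,r\in\mathbb{N}$ with $r>0$, we have
\[
N^{\beta}_{pqr}=(q-r)N_{p,q-r}+(p-r)N_{q,p-r}.
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:shape}(2), the degree \eqref{eq:Npqr} is the sum of a contribution from $\fU_2$ and one from $\fU_1$. If $p=0$ or $q\leq r$, the first contribution is zero, and so is $N_{p,q-r}$. Otherwise it equals
\[
(q-r)\deg\epsilon^![\fB]=(q-r)N_{p,q-r}
\]
by Theorem \ref{thm:mult} and Proposition \ref{prop:contract}. Exchanging $x_1$ and $x_2$ shows that $\fU_1$ contributes $(p-r)N_{q,p-r}$.
\end{proof}

\begin{remark}
The curve $C'$ may be reducible or obstructed, and it may have components of $D$-degree zero. The proof never has to evaluate such contributions, because the same stack $\sM_z(p,q-r)$ occurs on both sides with the same virtual class. This is why no positivity of $D$ is needed.
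\end{remark}

\begin{thebibliography}{ACGS}

\bibitem[ACGS]{ACGS} D. Abramovich, Q. Chen, M. Gross and B. Siebert, \emph{Punctured logarithmic maps}, Mem. Eur. Math. Soc. 15 (2025).

\bibitem[AMW]{AMW} D. Abramovich, S. Marcus and J. Wise, \emph{Comparison theorems for Gromov-Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier 64 (2014).

\bibitem[BNR]{BNR} L. Battistella, N. Nabijou and D. Ranganathan, \emph{Logarithmic negative tangency and root stacks}, arXiv:2402.08014.

\bibitem[FWY]{FWY} H. Fan, L. Wu and F. You, \emph{Structures in genus-zero relative Gromov-Witten theory}, J. Topol. 13 (2020).

\bibitem[Gra]{Gra} T. Gr\"afnitz, \emph{Theta functions, broken lines and 2-marked log Gromov-Witten invariants}, arXiv:2204.12257.

\bibitem[GS]{GS} M. Gross and B. Siebert, \emph{Intrinsic mirror symmetry}, arXiv:1909.07649.

\bibitem[Jo1]{Jo1} S. Johnston, \emph{Intrinsic mirror symmetry and Frobenius structure theorem via Gromov-Witten theory of root stacks}, arXiv:2403.05376.

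\bibitem[Jo2]{Jo2} S. Johnston, \emph{Punctured log Gromov-Witten theory of log modifications and double ramification cycles with target log variety}, arXiv:2609.16602.

\bibitem[Ka]{Ka} F. Kato, \emph{Log smooth deformation and moduli of log smooth curves}, Internat. J. Math. 11 (2000).

\bibitem[KM]{KM} S. Keel and J. McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. 140 (1999).

\bibitem[KY]{KY} S. Keel and T. Y. Yu, \emph{The Frobenius structure theorem for affine log Calabi-Yau varieties containing a torus}, Ann. of Math. 198 (2023).

\bibitem[Ma]{Ma} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012).

\bibitem[Mu]{Mu} D. Mumford, \emph{Rational equivalence of 0-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).

\bibitem[Og]{Og} A. Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge University Press, 2018.

\bibitem[Wa]{Wa} Y. Wang, \emph{Gross-Siebert intrinsic mirror ring for smooth log Calabi-Yau pairs}, arXiv:2209.15365.

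\bibitem[Wi]{Wi} J. Wise, \emph{Obstruction theories and virtual fundamental classes}, arXiv:1111.4200.

\bibitem[You]{You} F. You, \emph{The proper Landau-Ginzburg potential, intrinsic mirror symmetry and the relative mirror map}, arXiv:2209.15371.

\end{thebibliography}

\end{document}
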